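\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}

\title[The heights criterion]{A short proof of the heights criterion for Teichm\"uller extremal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v Sari\'c's theorem that a point of the Teichm\"uller space of $X=\D/\Gamma$ has a Teichm\"uller-type extremal map exactly when its heights map attains its largest distortion of the $L^1$-norm. The proof does not require $\Gamma$ to be of the first kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a Riemann surface with covering Fuchsian group $\Gamma$, and let $f:X\to Y$ be quasiconformal. Two quasiconformal maps from $X$ to $Y$ are in the same class if they have lifts to $\D$ that agree on $S^1$. For $\Gamma$ of the first kind, this means that they are homotopic. Up to conformal changes of $Y$, these classes $[f]$ are the points of the Teichm\"uller space $T(X)$. By compactness, each class contains an {\it extremal} map, that is, one whose maximal dilatation $K(f)$ is the least possible.

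Let $A(X)$ be the space of holomorphic quadratic differentials with $\|\varphi\|=\int_X|\varphi|<\infty$. We assume $A(X)\neq\{0\}$, which excludes only the thrice-punctured sphere. For $t>0$ and $\varphi\in A(X)\setminus\{0\}$, call $f$ a {\it $t$-stretch along $\varphi$} if its Beltrami coefficient is
$$
\frac{t-1}{t+1}\,\frac{|\varphi|}{\varphi}.
$$
Such a map multiplies the horizontal direction of $\varphi$ by $t$, and it is said to be of {\it Teichm\"uller type}. A $t$-stretch along $\varphi$ is the same thing as a $(1/t)$-stretch along $-\varphi$. On an infinite surface, a class need not contain any map of this type.

Straightening the horizontal trajectories of $\varphi$ gives a measured geodesic lamination $\nu_\varphi$ (see \S\ref{sec:leaves}). The boundary values of $f$ carry it to a measured lamination $f_*\nu_\varphi$ on $Y$, and there is exactly one $f_\#(\varphi)\in A(Y)$ with
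$$
\nu_{f_\#(\varphi)}=f_*\nu_\varphi
$$
(see \cite{Saric-heights}, \cite[Theorem 1.6]{Saric-realization} and, for arbitrary $\Gamma$, \cite[Theorem 1.1]{Saric-ft}). This defines the {\it heights map} $f_\#:A(X)\to A(Y)$. It depends only on the class of $f$, and its inverse is $(f^{-1})_\#$.

\begin{thm}
\label{thm:main}
Let $X=\D/\Gamma$, with $\Gamma$ of either kind, and let $[f]\in T(X)$. Then
$$
L=\sup_{\varphi\in A(X)\setminus\{0\}}\max\Big\{\frac{\|f_\#(\varphi)\|}{\|\varphi\|},\frac{\|\varphi\|}{\|f_\#(\varphi)\|}\Big\}
$$
is the least maximal dilatation in $[f]$. The class $[f]$ contains a Teichm\"uller-type extremal map if and only if this supremum is attained.

If it is attained at $\varphi_{\max}$, then the extremal map is unique. It is an $L$-stretch along $\varphi_{\max}$ when the first ratio equals $L$. When the second ratio equals $L$, it is an $L$-stretch along $-\varphi_{\max}$, and $-\varphi_{\max}$ attains the supremum as well.
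\end{thm}

The criterion is due to Marden and Strebel \cite{MS-Teich} for compact surfaces, and to \v Sari\'c \cite[Theorem 1.1]{Saric} for $\Gamma$ of the first kind. We have only made explicit the choice of sign in its last assertion. The case of arbitrary $\Gamma$ is posed as a problem in \cite{Saric}. The identity for $L$ is a form of Kerckhoff's formula \cite{Kerckhoff}, which was extended to parabolic surfaces in \cite{Saric-realization}.

The proof in \cite{Saric} approximates $\varphi_{\max}$ by Jenkins--Strebel differentials on doubles of finite-type subsurfaces. A variational argument then rules out a loss of mass in the limit, and the map is assembled from a correspondence between trajectories. (For this last step, see also the uniqueness theorem of Sagman and \v Sari\'c \cite{SagmanSaric}.) We need none of these steps. We start with an extremal map and bound $\|f_\#(\varphi)\|$ from above in terms of its Beltrami coefficient. This one bound does two jobs. Applied to the {\it negatives} of a Hamilton sequence, it computes $L$. Applied to $\varphi_{\max}$, it forces the Beltrami coefficient to be of Teichm\"uller type.

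The bound, Proposition \ref{prop:key}, is a version of the Dirichlet principle for measured foliations (see \cite{Gardiner-min,MS-heights}, \cite{Strebel-disk,Lakic} for the disk, and \cite{SaricShima} for arbitrary surfaces). We prove it in \S\ref{sec:inequality}, directly for maps that need not be smooth. That proof combines the length-area computation behind the main inequality of Reich and Strebel \cite{ReichStrebel} with a count of crossings, as in Bonahon's intersection number \cite{Bonahon} and Minsky's inequality \cite{Minsky,SaricShima}. Apart from basic facts on quasiconformal maps and the facts needed to define $f_\#$, we quote only the classical Hamilton--Krushkal condition.

\section{The necessity of the condition for a Teichm\"uller extremal map}

The whole proof rests on the following inequality.

\begin{prop}
\label{prop:key}
Let $f:X\to Y$ be a quasiconformal map with Beltrami coefficient $\mu$, and let $k=\|\mu\|_\infty$. For every $\varphi\in A(X)\setminus\{0\}$,
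\begin{equation}
\label{eq:key}
(1-k^2)\,\|f_\#(\varphi)\|\leq(1+k^2)\,\|\varphi\|+2\re\int_X\mu\varphi .
\end{equation}
\end{prop}

The right side is at most $(1+k)^2\|\varphi\|$, and $K(f)=\frac{1+k}{1-k}$. Hence $\|f_\#(\varphi)\|\leq K(f)\|\varphi\|$. The same estimate for $f^{-1}$ bounds the other ratio, so
\begin{equation}
\label{eq:upper}
L\leq K(f)\quad\text{for every map $f$ in the class.}
\end{equation}

Suppose that $f$ is a $t$-stretch along $\varphi$. Then $f$ has the form $u+iv\mapsto tu+iv$ in the natural parameters of $\varphi$ and of its terminal differential $\psi\in A(Y)$ (see \cite[Chapter V, \S8]{Lehto}). It preserves horizontal trajectories and their transverse measure, so $\psi=f_\#(\varphi)$. Consequently
\begin{equation}
\label{eq:stretch}
\|f_\#(\varphi)\|=t\|\varphi\|,\quad\text{and $f^{-1}$ is a $(1/t)$-stretch along $f_\#(\varphi)$.}
\end{equation}
Since $K(f)=\max\{t,1/t\}$, comparison with \eqref{eq:upper} gives the necessity.

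\begin{prop}
\label{prop:nec}
If $[f]$ contains a stretch along $\varphi$, then $L$ is attained at $\varphi$.
\end{prop}

\section{The sufficiency of the condition for a Teichm\"uller extremal map}

In this section $f$ is any extremal map in its class. We write $\mu$ for its Beltrami coefficient, $k=\|\mu\|_\infty$ and $K=\frac{1+k}{1-k}$.

\subsection{The value of the supremum}
The Hamilton--Krushkal condition \cite{Hamilton,Krushkal} (see also \cite[Chapter 6]{Gardiner}) says that there are $\varphi_n\in A(X)$ with
$$
\|\varphi_n\|=1\quad\text{and}\quad\re\int_X\mu\varphi_n\to k .
$$
It holds for every extremal map on every hyperbolic surface, whether or not the map is of Teichm\"uller type. It asserts no convergence of the $\varphi_n$, and we use none.

\begin{lem}
\label{lem:L=K}
We have $L=K$.
\end{lem}

\begin{proof}
Apply \eqref{eq:key} to $-\varphi_n$. This gives
$$
\limsup_{n\to\infty}\|f_\#(-\varphi_n)\|\leq\frac{1+k^2-2k}{1-k^2}=\frac1K .
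$$
The second ratio in the definition of $L$ now shows that $L\geq K$. The reverse inequality is \eqref{eq:upper}.
\end{proof}

\subsection{The Beltrami coefficient when the supremum is attained}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nec} and Lemma \ref{lem:L=K}, it remains to identify $f$ when $L=K$ is attained at some $\varphi=\varphi_{\max}$.

Suppose first that $\|f_\#(\varphi)\|=K\|\varphi\|$. The left side of \eqref{eq:key} is then $(1+k)^2\|\varphi\|$, so
$$
k\int_X|\varphi|\leq\re\int_X\mu\varphi .
$$
Since $|\mu|\leq k$, this forces $\mu\varphi=k|\varphi|$ almost everywhere. Thus $f$ is a $K$-stretch along $\varphi$.

Suppose next that $\|\varphi\|=K\|f_\#(\varphi)\|$. The first case applies to the extremal map $f^{-1}$ and the differential $\psi=f_\#(\varphi)$, so $f^{-1}$ is a $K$-stretch along $\psi$. By \eqref{eq:stretch}, $f$ is a $(1/K)$-stretch along $(f^{-1})_\#(\psi)=\varphi$. That is, $f$ is a $K$-stretch along $-\varphi$. By Proposition \ref{prop:nec}, $-\varphi$ also attains $L$.

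In both cases we have determined the Beltrami coefficient of an arbitrary extremal map in the class, so that map is unique.
\end{proof}

\section{The norm inequality for the heights map}
\label{sec:inequality}

We now prove Proposition \ref{prop:key}. Differentials and maps are lifted to $\D$ without a change of notation, while $\|\cdot\|$ always denotes the norm on the quotient.

\subsection{Leaves and their transverse measure}
\label{sec:leaves}
Let $\varphi\in A(X)\setminus\{0\}$ have natural parameter $w=u+iv$. A {\it leaf} of $\varphi$ is a horizontal trajectory in $\D$ that does not run into a zero. This excludes only countably many trajectories. The leaves of $-\varphi$ are vertical for $\varphi$.

Every leaf is a cross-cut of $\D$ with two distinct endpoints on $S^1$ \cite{MS-ends}, and it meets any vertical arc at most once \cite[Theorem 14.2.1]{Strebel}. Length on vertical arcs therefore defines a $\sigma$-finite, $\Gamma$-invariant measure $m_\varphi$ on the set of leaves. The lamination $\nu_\varphi$ is the image of $m_\varphi$ when each leaf is replaced by the geodesic with the same endpoints.

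For a Borel function $h\geq0$, a Borel set $E\subset\D$ and a simple, locally absolutely continuous arc $c$, we have
\begin{align}
\int\Big(\int_\alpha h\,|du|\Big)\,dm_\varphi(\alpha)&=\int_\D h\,|\varphi|,\label{eq:fubini}\\
\int\#(\alpha\cap c\cap E)\,dm_\varphi(\alpha)&=\int_{c\cap E}|dv|.\label{eq:banach}
\end{align}
Indeed, by countable additivity it suffices to check these in a rectangle of the natural parameter. There they are Fubini's theorem and Banach's formula for the variation of $v$ along $c$.

\subsection{The endpoints of crossing leaves}
Two cross-cuts are {\it linked} if their four endpoints are distinct and alternate on $S^1$. Linked cross-cuts must meet. For leaves, the converse holds almost everywhere.

\begin{lem}
\label{lem:linked}
For $(m_\varphi\times m_{-\varphi})$-almost every pair $(\alpha,\beta)$, if $\alpha$ and $\beta$ meet, then they are linked.
\end{lem}

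\begin{proof}
Call a leaf {\it periodic} if it is invariant under a non-trivial element of $\Gamma$. Fix $\zeta\in S^1$. Its stabilizer $\Gamma_\zeta$ is trivial or infinite cyclic. We first show that the non-periodic leaves ending at $\zeta$ form a null set.

Let $\alpha_0$ be such a leaf. It has an open neighborhood $W$, bounded in $\D$ by leaves, that meets each $\Gamma_\zeta$-orbit at most twice. If $\Gamma_\zeta$ is trivial, take $W=\D$. If $\Gamma_\zeta=\langle\gamma\rangle$, the leaves $\gamma^n\alpha_0$ are disjoint and all end at $\zeta$. They form a monotone sequence, because $\gamma$ preserves the left-to-right order of disjoint cross-cuts ending at $\zeta$. So we can take for $W$ the region between $\gamma^{-1}\alpha_0$ and $\gamma\alpha_0$.

Let $S$ be the union of the leaves in $W$ that end at $\zeta$. If $\delta\in\Gamma$ and $\delta z\in S$, then $\delta^{-1}\zeta$ is one of the two endpoints of the leaf through $z$. So $\delta$ lies in one of at most two cosets of $\Gamma_\zeta$. Hence $S$ meets each $\Gamma$-orbit at most four times, and $\int_S|\varphi|\leq4\|\varphi\|$.

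Let $M_\epsilon$ be the measure of the leaves in $S$ whose other endpoint is farther than $\epsilon$ from $\zeta$. For $r<\epsilon$, they all cross the arc $C_r=\{z\in\D:|z-\zeta|=r\}$. By \eqref{eq:banach} and the Cauchy--Schwarz inequality,
$$
M_\epsilon^2\leq\Big(\int_{C_r\cap S}|\varphi|^{1/2}|dz|\Big)^2\leq2\pi r\int_{C_r\cap S}|\varphi|\,|dz| .
$$
Dividing by $r$ and integrating over $0<r<\epsilon$ shows that $M_\epsilon=0$, since $\int_S|\varphi|$ is finite. So the leaves in $S$ form a null set. Countably many of the open sets $W$ cover all non-periodic leaves ending at $\zeta$, and a leaf that meets $W$ stays in $W$. This proves the claim.

The claim also holds for $-\varphi$. By Fubini's theorem, almost every pair $(\alpha,\beta)$ with a common endpoint $\zeta$ consists of two periodic leaves. Each of them is invariant under a non-trivial subgroup of the cyclic group $\Gamma_\zeta$, so one non-trivial element preserves both. This element has no fixed point in $\D$, and $\alpha\cap\beta$ has at most one point. Hence $\alpha\cap\beta=\emptyset$.

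Thus almost every pair that meets has four distinct endpoints. Such a pair crosses once and transversely, so it is linked.
\end{proof}

\subsection{From the number of crossings to the norm}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $Y=\D/\Gamma_1$ and $\psi=f_\#(\varphi)$. Let $\omega\subset\D$ be a Borel set containing exactly one point of each $\Gamma_1$-orbit. For linked cross-cuts $a$ and $b$, let $p(a,b)$ be the point where the geodesics with the same endpoints cross.

We compare two $\Gamma_1$-invariant measures on cross-cuts: $m=m_\psi$, and the measure $m=f_*m_\varphi$ on the curves $f(\alpha)$. For either of them, put
$$
N(m)=\iint_{a,b\ \mathrm{linked}}\#(a\cap b\cap\omega)\,dm(a)\,dm_{-\psi}(b).
$$
Sort the pairs according to the translate $\gamma\omega$ that contains $p(a,b)$, move them by $\gamma^{-1}$, and sum over $\gamma\in\Gamma_1$. This gives
$$
N(m)=\iint_{p(a,b)\in\omega}\#(a\cap b)\,dm(a)\,dm_{-\psi}(b).
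$$
The last domain of integration is defined by endpoints alone. Since $\nu_\psi=f_*\nu_\varphi$, it has the same measure for both choices of $m$. The integrand is exactly $1$ for $m_\psi$ and at least $1$ for $f_*m_\varphi$. Therefore
\begin{equation}
\label{eq:count}
N(m_\psi)\leq N(f_*m_\varphi).
\end{equation}

By Lemma \ref{lem:linked}, the restriction to linked pairs can be dropped from the definition of $N(m_\psi)$. Then \eqref{eq:banach} for $-\psi$ and \eqref{eq:fubini} for $\psi$ give
$$
N(m_\psi)=\int_\omega|\psi|=\|\psi\| .
$$

Let $F(w)$ be the local expression of $f$ in the natural parameters of $\varphi$ and $\psi$. The quantity $|F_u|$ and the Jacobian $J_F>0$ are well-defined almost everywhere on $X$, and $\int_XJ_F|\varphi|=\|\psi\|$. Being quasiconformal, $f$ is locally absolutely continuous on almost every leaf $\alpha$ of $\varphi$. For such a leaf, \eqref{eq:banach} for $-\psi$ gives
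$$
\int\#(f(\alpha)\cap b\cap\omega)\,dm_{-\psi}(b)\leq\int_{\alpha\cap f^{-1}(\omega)}|F_u|\,|du| .
$$
Integrate over $\alpha$ using \eqref{eq:fubini}. Since $f^{-1}(\omega)$ is a fundamental set for $\Gamma$, we get $N(f_*m_\varphi)\leq\int_X|F_u||\varphi|$. Now \eqref{eq:count} and the Cauchy--Schwarz inequality yield
\begin{equation}
\label{eq:CS}
\|\psi\|^2\leq\Big(\int_X|F_u|\,|\varphi|\Big)^2\leq\|\psi\|\int_X\frac{|F_u|^2}{J_F}\,|\varphi| .
\end{equation}

The Beltrami coefficient of $F$ is $\sigma=\mu\varphi/|\varphi|$. From $F_u=F_w+F_{\bar w}$ and $J_F=|F_w|^2-|F_{\bar w}|^2$ we obtain
$$
\frac{|F_u|^2}{J_F}=\frac{|1+\sigma|^2}{1-|\sigma|^2}\leq\frac{1+k^2+2\re\sigma}{1-k^2}.
$$
Substituting this in \eqref{eq:CS} and dividing by $\|\psi\|$ proves \eqref{eq:key}.
\end{proof}

\end{document}
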